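\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\HCA}{\hat{\mathcal{A}}}
\newcommand{\halpha}{\hat{\alpha}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\hocolim}{\mathsf{hocolim}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

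\title{A short proof of base change for semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasiprojective variety over a base $S$. Kuznetsov proved that a strong $S$-linear
semiorthogonal decomposition of $\D^b(X)$ whose projection functors have finite cohomological
amplitude induces, after a faithful base change $T \to S$, a decomposition of $\D^b(X\times_S T)$
with the same amplitude. We give a short proof of this theorem. We extend a complex on
$X\times_S T$ to $X\times\PP^n$. There Beilinson's resolution shows that its components are
bounded and coherent, and Serre vanishing gives the amplitude. As an application of the method
we show that the induced decomposition exists without the assumptions of strongness and finite amplitude.
\end{abstract}

\maketitle

\section{Introduction}

A semiorthogonal decomposition $\D^b(X) = \lan \CA_1,\dots,\CA_m\ran$ which is linear over a base $S$
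can be viewed as a family of decompositions, and one wants to pull this family back along a map
$\phi:T \to S$. Kuznetsov's base change theorem \cite[Theorem~5.6]{K} allows this when the decomposition
is strong, its projection functors have finite cohomological amplitude, and $X$ and $T$ are
Tor-independent over $S$. It produces a $T$-linear decomposition of $\D^b(X_T)$, where
$X_T = X\times_S T$, which has the same amplitude and is compatible with $\phi_*$ and $\phi^*$.
The aim of this paper is to give a simpler proof of this theorem, with the same hypotheses,
the same components and the same conclusions.

It is a formal matter to decompose the unbounded category $\D_{qc}(X_T)$. The difficulty is to show
that the components of a bounded coherent complex are again bounded and coherent.
In \cite{K} the two properties are obtained by separate limit arguments. For coherence one first decomposes
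the perfect complexes on $X_T$, then applies a finiteness theorem for the amplitude of functors on perfect
complexes, and passes to the limit to decompose $\D^-(X_T)$. For boundedness one pushes forward to $X$.
This loses coherence, so one has to approximate the direct image by coherent complexes, and then to
detect boundedness on $X_T$ by homotopy colimits of twisted direct images.
The account in \cite[\S3]{BLMNPS} follows \cite{K} and extends its results to schemes that need not
be quasiprojective, which we do not consider here. Base change for perfect complexes is also treated
in \cite[\S3]{BOR} and, by means of tensor products of $\infty$-categories, in \cite{Pe}, but for singular
$X_T$ this leaves the above difficulty in place. General results on passing from perfect complexes
to $\D^-$, and under an extra admissibility assumption to $\D^b$, can be found in \cite{MR}.

We replace both limit arguments by one finite argument. An embedding of $T$ as a closed subscheme
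of an open subset $V \subset \PP^n$ factors the projection $X_T \to X$ as
$$
X_T \xrightarrow{\ \iota\ } X\times V \xrightarrow{\ u\ } X\times\PP^n \xrightarrow{\ \pi\ } X.
$$
Of the three pushforwards only $u_*$ loses coherence, and we avoid it: we extend the complex
coherently to $X\times\PP^n$ and use $u^*$. On $X\times\PP^n$ every bounded coherent complex is
built by finitely many cones from twisted pullbacks of objects of $\D^b(X)$, so its components are
bounded and coherent. Serre vanishing then gives the amplitude.

As a result we need no decomposition of $\D^\perf(X_T)$, no finiteness theorem for functors on perfect
complexes, no approximation of quasicoherent direct images, and no colimit criterion for boundedness
(these are 5.1--5.2, 2.9, 2.20 and 5.4 in \cite{K}). The decomposition of $\D^-(X_T)$ becomes a consequence
of the bounded case. No result of \cite{K} is assumed, and no enhancements are used.
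The same factorization gives a description of the components inside bounded derived categories.
As an application we show that this description yields a decomposition of $\D^b(X_T)$
for \emph{every} $S$-linear decomposition of $\D^b(X)$.

Several of the ideas come from earlier work. The passage through projective spaces, open subsets and closed
embeddings was used to construct constant families of $t$-structures by Abramovich and Polishchuk \cite{AP}
and by Polishchuk \cite{Po}, and the proof of Theorem~\ref{general} adapts the inducing argument of
\cite[Theorem~2.1.2]{Po}. The proof of Lemma~\ref{perf} is essentially Orlov's \cite[1.10, 1.11]{O}.
The definition of the components and the proof of Lemma~\ref{incl} are Kuznetsov's, and
Proposition~\ref{qc} is a condensed form of \cite[4.2, 4.5, 5.1, 5.3]{K}.
Our contribution is the deduction of Theorems~\ref{main} and~\ref{general}.

Section~2 collects definitions and standard facts. In Section~3 we extend the categories $\CA_i$ to
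$\D_{qc}(X)$. Section~4 proves the base change theorem. Section~5 contains the application and is
not needed for that proof.

\section{Preliminaries}

\subsection{Notation}

By a variety we mean a quasiprojective scheme over a field $\kk$; quasiprojectivity is also the standing
assumption of \cite{K}. For a variety $Y$ we write $\D_{qc}(Y)$ for the unbounded derived category of
quasicoherent sheaves. It contains the subcategories $\D^\perf(Y) \subset \D^b(Y) \subset \D^-(Y)$
of perfect complexes, of complexes with bounded coherent cohomology, and of complexes with bounded above
coherent cohomology. We write $\D^{[p,q]}(Y)$ for the complexes whose cohomology sheaves $\CH^t$ are
\emph{coherent} and vanish for $t \notin [p,q]$. An exact endofunctor of $\D^b(Y)$ has
{\sf cohomological amplitude} $(a,b)$ if it takes $\D^{[p,q]}(Y)$ to $\D^{[p+a,q+b]}(Y)$ for all $p \le q$.
Pullbacks, pushforwards and tensor products are derived, and subcategories are strictly full.

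\subsection{Semiorthogonal decompositions}

We recall some basic notions (see \cite{BK}). Triangulated subcategories $\CA_1,\dots,\CA_m \subset \CT$ are
{\sf semiorthogonal} if $\Hom(\CA_j,\CA_i) = 0$ for $j > i$. In this case the objects $F$ which admit a filtration
$$
0 = F_m \to F_{m-1} \to \dots \to F_0 = F,
\qquad
\alpha_i(F) := \mathsf{Cone}(F_i \to F_{i-1}) \in \CA_i,
$$
form a triangulated subcategory $\lan \CA_1,\dots,\CA_m\ran$. If it equals $\CT$, we have a
{\sf semiorthogonal decomposition}. The filtration is unique and functorial, the {\sf projection functors}
$\alpha_i$ are exact, and $F \mapsto F_{i-1}$ is right adjoint to the inclusion of $\lan\CA_i,\dots,\CA_m\ran$.
The decomposition is {\sf strong} if each inclusion $\CA_i \subset \lan\CA_i,\dots,\CA_m\ran$ has a right
adjoint. Then the inclusion $\CA_i \subset \CT$ has a right adjoint as well.

An exact functor $\Phi:\lan\CA_1,\dots,\CA_m\ran \to \lan\CA'_1,\dots,\CA'_m\ran$ is {\sf compatible}
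with the decompositions if $\Phi(\CA_i) \subset \CA'_i$ for all $i$. Such a functor takes the filtration
of $F$ to that of $\Phi(F)$, so
\begin{equation}\label{comm}
\Phi(\alpha_i(F)) \cong \alpha'_i(\Phi(F)).
\end{equation}
Given $f:X \to S$, a subcategory of $\D_{qc}(X)$ is {\sf $S$-linear} if it is preserved by
$-\otimes f^*G$ for all $G \in \D^\perf(S)$. A decomposition is $S$-linear if its components are.

\subsection{Faithful base changes}

Fix a morphism of varieties $f:X \to S$. For $\phi:T \to S$ put $X_T = X\times_S T$.
A morphism and its base changes are denoted by the same letter.
The map $\phi$ is {\sf faithful} for $f$ if the canonical morphism $\phi^*f_* \to f_*\phi^*$ is an isomorphism.
This is equivalent to Tor-independence of $X$ and $T$ over $S$ \cite[Theorem~3.10.3]{L}.
So the condition is symmetric in $f$ and $\phi$, and it holds for flat $\phi$.

Let $\psi:T \to T'$ be an $S$-morphism between two faithful base changes. On affine charts
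$$
\CO_{X_{T'}}\otimes_{\CO_{T'}}\CO_T \cong
(\CO_X\otimes_{\CO_S}\CO_{T'})\otimes_{\CO_{T'}}\CO_T \cong
\CO_X\otimes_{\CO_S}\CO_T \cong \CO_{X_T}.
$$
Thus $X_{T'}$ and $T$ are Tor-independent over $T'$, and therefore
\begin{equation}\label{bc}
\psi_*f^*G \cong f^*\psi_*G \qquad\text{for all $G \in \D_{qc}(T)$.}
\end{equation}

\subsection{Direct sums and homotopy colimits}\label{sums}

A triangulated subcategory of $\D_{qc}(Y)$ is {\sf localizing} if it is closed under arbitrary direct sums.
It is then closed under direct summands too. We write $\Loc(\CE)$ for the smallest localizing subcategory
containing a class $\CE$. An exact functor $\Phi$ commuting with direct sums takes $\Loc(\CE)$ into
$\Loc(\Phi(\CE))$, so such inclusions can be checked on generators.

We use the following facts from \cite[1.4, 1.10, 1.13, 2.1, 5.3]{N}. Pullbacks, pushforwards and tensor
products commute with direct sums, and the projection formula holds on $\D_{qc}$. A perfect complex $F$
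is compact, that is, $\Hom(F,-)$ commutes with direct sums. If $L$ is an ample line bundle on $Y$, then
$\D_{qc}(Y) = \Loc\{L^k\}_{k\in\ZZ}$. Consequently, for any $g:Z \to Y$,
\begin{equation}\label{ample}
H\otimes g^*G \in \Loc\{H\otimes g^*L^k\}_{k\in\ZZ}
\qquad\text{for all $H \in \D_{qc}(Z)$, $G \in \D_{qc}(Y)$.}
\end{equation}

The {\sf homotopy colimit} of a sequence $P_1 \to P_2 \to \cdots$ is the cone of the endomorphism
$\mathsf{id} - \mathsf{shift}$ of $\bigoplus P_r$ (see \cite{BN}). Its cohomology sheaves are
$\varinjlim\CH^t(P_r)$, and any compatible system of maps $P_r \to F$ factors through it.
So $\hocolim P_r \cong F$ if for each $t$ the map $\CH^t(P_r) \to \CH^t(F)$ is an isomorphism for $r \gg 0$.
For example, represent $F \in \D^-(Y)$ by a bounded above complex of vector bundles, and let $P_r$ be
the subcomplex of terms of degree $\ge -r$. We call the $P_r$ {\sf perfect truncations} of $F$.
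The cones of $P_r \to F$ and of $P_r \to P_{r+1}$ have cohomology only in degrees $< -r$,
and $F \cong \hocolim P_r$.

\subsection{Projective spaces}

Let $V \subset \PP^n$ be an open subset, let $u:X\times V \to X\times\PP^n$ be the embedding,
and let $\pi:X\times\PP^n \to X$ be the projection. We write $E(k)$ for the twist of $E$ by $\CO_{\PP^n}(k)$.
The following facts are classical.

\begin{lemma}\label{pn}
$(1)$ The objects $(\pi^*F)(k)$ with $F \in \D^b(X)$ and $k \in \ZZ$ generate $\D^b(X\times\PP^n)$
under shifts and cones.

$(2)$ An object $E \in \D^b(X\times\PP^n)$ lies in $\D^{[p,q]}(X\times\PP^n)$ if and only if
$\pi_*(E(k)) \in \D^{[p,q]}(X)$ for all $k \gg 0$.

$(3)$ Every object of $\D^{[p,q]}(X\times V)$ is isomorphic to $u^*E$ for some $E \in \D^{[p,q]}(X\times\PP^n)$.
\end{lemma}

\begin{proof}
(1) The diagonal of $\PP^n$ has a resolution with terms $\Omega^r(r)\boxtimes\CO(-r)$, $0 \le r \le n$ \cite{Be}.
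Hence any $E \in \D^b(X\times\PP^n)$ is an iterated cone of the objects $(\pi^*F_r)(-r)$, where
$F_r = \pi_*(E\otimes\Omega^r(r)) \in \D^b(X)$.

(2) By Serre's theorems \cite[III.8.8]{H}, for $k \gg 0$ the sheaves $\CH^t(E)(k)$ have no higher direct
images and are globally generated over $X$. Then $\CH^t(\pi_*(E(k))) \cong R^0\pi_*(\CH^t(E)(k))$,
and this sheaf is zero if and only if $\CH^t(E)$ is.

(3) Represent the object by a complex of coherent sheaves $C^p \to \dots \to C^q$.
Choose coherent subsheaves $N^t \subset R^0u_*C^t$ restricting to $C^t$ \cite[Exercise~II.5.15]{H},
and put $E^t = N^t + d(N^{t-1})$.
\end{proof}

\section{Extension of the components}

In this section and the next one, $\D^b(X) = \lan\CA_1,\dots,\CA_m\ran$ is a strong $S$-linear semiorthogonal
decomposition whose projection functors $\alpha_i$ have finite cohomological amplitude $(a_i,b_i)$. Put
$$
\CA_i^\perf = \CA_i\cap\D^\perf(X), \qquad \HCA_i = \Loc(\CA_i^\perf).
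$$

\begin{lemma}\label{perf}
If $F \in \D^b(X)$ is perfect, then so is each $\alpha_i(F)$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be right adjoint to the inclusion $\CA_i \subset \D^b(X)$. Consider the triangle
$F_i \to F_{i-1} \to \alpha_i(F)$ in the filtration of $F$, and assume by induction that $F_{i-1}$ is perfect.
Since $\Hom(F_i,\CA_i) = 0$, for every closed point $x \in X$ we have
$$
\Ext^t(\alpha_i(F),\kk(x)) \cong \Ext^t(\alpha_i(F),\rho_i\kk(x)) \cong \Ext^t(F_{i-1},\rho_i\kk(x)) = 0
\qquad\text{for $t \gg 0$.}
$$
So the minimal free resolution of the stalk of $\alpha_i(F)$ at each $x$ is finite.
Thus $\alpha_i(F)$ is perfect, and hence so is $F_i$.
\end{proof}

\begin{lemma}\label{incl}
We have $\CA_i \subset \HCA_i$.
\end{lemma}

\begin{proof}
Let $P_r$ be perfect truncations of $F \in \CA_i$. The cone of $\alpha_i(P_r) \to \alpha_i(F) \cong F$
has cohomology only in degrees $< b_i - r$. Hence $F \cong \hocolim\alpha_i(P_r)$, and this object lies
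in $\HCA_i$ by Lemma~\ref{perf}.
\end{proof}

\section{Base change}

For a base change $\phi:T \to S$ faithful for $f$ define
$$
\HCA_{iT} = \Loc\{\phi^*F\otimes f^*G \mid F \in \CA_i^\perf,\ G \in \D^\perf(T)\} \subset \D_{qc}(X_T),
$$
$$
\CA^-_{iT} = \HCA_{iT}\cap\D^-(X_T), \qquad \CA_{iT} = \HCA_{iT}\cap\D^b(X_T).
$$
These are the categories of \cite[\S5]{K}. (There the generators are first closed up under cones and
direct summands, which does not change $\Loc$.) By $S$-linearity, $\HCA_{iS} = \HCA_i$.

\subsection{Quasicoherent complexes}

We begin with the formal part of the argument.

\begin{proposition}\label{qc}
Let $\phi:T \to S$ and $\phi':T' \to S$ be faithful for $f$.

$(1)$ The category $\HCA_{iT}$ is preserved by $-\otimes f^*G$ for every $G \in \D_{qc}(T)$.

$(2)$ If $\psi:T \to T'$ is an $S$-morphism, then $\psi^*(\HCA_{iT'}) \subset \HCA_{iT}$ and
$\psi_*(\HCA_{iT}) \subset \HCA_{iT'}$.

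$(3)$ There is a semiorthogonal decomposition $\D_{qc}(X_T) = \lan\HCA_{1T},\dots,\HCA_{mT}\ran$,
and its projection functors $\halpha_{iT}$ commute with direct sums.
\end{proposition}

\begin{proof}
(1) If $G$ is a line bundle, the functor preserves the class of generators.
The general case follows by \eqref{ample}.

(2) The functor $\psi^*$ takes generators to generators. For $\psi_*$ the projection formula and \eqref{bc} give
$\psi_*(\phi^*F\otimes f^*G) \cong {\phi'}^*F\otimes f^*\psi_*G$. For $F \in \CA_i^\perf$ this object lies
in $\HCA_{iT'}$ by (1).

(3) Let $j > i$, $F \in \CA_j^\perf$ and $G \in \D^\perf(T)$. Since $F$ is compact and $\Hom(F,\CA_i^\perf) = 0$,
we have $\Hom(F,\HCA_i) = 0$. So by (1) and (2), for any $H \in \HCA_{iT}$,
$$
\Hom(\phi^*F\otimes f^*G,H) \cong \Hom(F,\phi_*(H\otimes f^*G^\vee)) = 0.
$$
The left orthogonal to $\HCA_{iT}$ is localizing, so it contains $\HCA_{jT}$. This proves semiorthogonality.

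A direct sum of filtrations is a filtration. Hence $\lan\HCA_{1T},\dots,\HCA_{mT}\ran$ is localizing,
and its projection functors commute with direct sums. By Lemma~\ref{perf} it contains $\phi^*F\otimes f^*G$
for all perfect $F$ and $G$. As $X_T$ is closed in $X\times T$, these objects include all powers of an ample
line bundle on $X_T$. So this subcategory is all of $\D_{qc}(X_T)$.
\end{proof}

\subsection{Coherent complexes}

We can now prove the base change theorem.

\begin{theorem}[{Kuznetsov \cite[Theorem~5.6]{K}}]\label{main}
Suppose that $\D^b(X) = \lan\CA_1,\dots,\CA_m\ran$ is strong and $S$-linear, that each $\alpha_i$ has finite
cohomological amplitude $(a_i,b_i)$, and that $\phi:T \to S$ is faithful for $f$.
Then there are $T$-linear semiorthogonal decompositions
$$
\D^b(X_T) = \lan\CA_{1T},\dots,\CA_{mT}\ran, \qquad \D^-(X_T) = \lan\CA^-_{1T},\dots,\CA^-_{mT}\ran,
$$
and the projection functor onto $\CA_{iT}$ has cohomological amplitude $(a_i,b_i)$.
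Furthermore, $\phi_*(\CA_{iT}) \subset \HCA_i$ and $\phi^*(\CA_i) \subset \CA^-_{iT}$.
\end{theorem}

\begin{proof}
Embed $T$ as a closed subscheme in an open subset $V \subset \PP^n$, and put $U = S\times V$ and $W = S\times\PP^n$.
Both are flat over $S$, hence faithful for $f$. The graph of $\phi$ gives a closed embedding $\iota:T \to U$.
Pulling back the maps $T \to U \to W \to S$ to $X$ we get
$$
X_T \xrightarrow{\ \iota\ } X\times V \xrightarrow{\ u\ } X\times\PP^n \xrightarrow{\ \pi\ } X.
$$

Let $H \in \D^{[p,q]}(X_T)$. By Lemma~\ref{pn}(3) there is $E \in \D^{[p,q]}(X\times\PP^n)$ with
$u^*E \cong \iota_*H$. By Proposition~\ref{qc} and Lemma~\ref{incl}, the functors $\iota_*$, $u^*$, $\pi^*$, $\pi_*$,
the twists by $\CO(k)$, and the embedding $\D^b(X) \subset \D_{qc}(X)$ are all compatible with the decompositions.
So \eqref{comm} gives, for all $F \in \D^b(X)$ and $k \in \ZZ$,
\begin{align}
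\halpha_{iW}((\pi^*F)(k)) &\cong (\pi^*\alpha_i(F))(k), \label{one}\\
\pi_*(\halpha_{iW}(E)(k)) &\cong \alpha_i(\pi_*(E(k))), \label{two}\\
\iota_*\halpha_{iT}(H) &\cong \halpha_{iU}(\iota_*H) \cong u^*\halpha_{iW}(E). \label{three}
\end{align}

By \eqref{one} the exact functor $\halpha_{iW}$ takes the generators in Lemma~\ref{pn}(1) to bounded
coherent complexes. Hence $\halpha_{iW}(E) \in \D^b(X\times\PP^n)$, and Lemma~\ref{pn}(2) applies both to $E$
and to $\halpha_{iW}(E)$. Applied to $E$, it shows that the right side of \eqref{two} lies in
$\D^{[p+a_i,q+b_i]}(X)$ for $k \gg 0$. Applied to $\halpha_{iW}(E)$, it then gives
$\halpha_{iW}(E) \in \D^{[p+a_i,q+b_i]}(X\times\PP^n)$.
Now use \eqref{three}. The functors $u^*$ and $\iota_*$ commute with taking cohomology sheaves, and
a quasicoherent sheaf on $X_T$ is coherent (respectively zero) if its image under $\iota_*$ is. We conclude that
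\begin{equation}\label{key}
\halpha_{iT}(\D^{[p,q]}(X_T)) \subset \D^{[p+a_i,q+b_i]}(X_T).
\end{equation}
Thus the components of an object of $\D^b(X_T)$, and with them all terms of its filtration, lie in $\D^b(X_T)$.
This gives the decomposition of $\D^b(X_T)$ and its amplitude.

The remaining assertions follow quickly. Let $P_r$ be perfect truncations of $H \in \D^-(X_T)$.
Since $\halpha_{iT}$ commutes with direct sums, $\halpha_{iT}(H) \cong \hocolim\halpha_{iT}(P_r)$.
Apply \eqref{key} to $P_r$ and to the cone of $P_r \to P_{r+1}$. It shows that the sheaves
$\CH^t(\halpha_{iT}(P_r))$ are coherent, vanish for $t$ above a bound independent of $r$, and stabilize
for each $t$ as $r$ grows. So $\halpha_{iT}(H) \in \D^-(X_T)$, which gives the decomposition of $\D^-(X_T)$.
Both decompositions are $T$-linear by Proposition~\ref{qc}(1), because tensoring with a perfect complex
preserves $\D^b$ and $\D^-$. Finally, Proposition~\ref{qc}(2) gives $\phi_*(\CA_{iT}) \subset \HCA_i$ and,
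together with Lemma~\ref{incl}, $\phi^*(\CA_i) \subset \HCA_{iT}\cap\D^-(X_T) = \CA^-_{iT}$.
\end{proof}

\section{An application}

For the existence of the decomposition of $\D^b(X_T)$, strongness and finite amplitude were used only in
Section~3, to relate $\CA_i$ to perfect complexes. If the components are defined through the embedding
$\iota:X_T \to X\times V$, both assumptions can be dropped. We need Bousfield localization in the following
form \cite[Theorem~5.7]{AJS}: if $\CR \subset \D_{qc}(Y)$ is the localizing subcategory generated by a set of
objects and $\CR^\perp$ is its right orthogonal, then $\D_{qc}(Y) = \lan\CR^\perp,\CR\ran$.

\begin{theorem}\label{general}
Let $\D^b(X) = \lan\CA_1,\dots,\CA_m\ran$ be any $S$-linear semiorthogonal decomposition and let
$\phi:T \to S$ be faithful for $f$. Choose $V$ and $\iota$ as above, and let $\CB_i \subset \D^b(X\times V)$
be the smallest triangulated subcategory containing $F\boxtimes\CO_V(k)$ for all $F \in \CA_i$ and $k \in \ZZ$.
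Then the categories
$$
\CC_i = \{H \in \D^b(X_T) \mid \iota_*H \in \CB_i\}
$$
form a $T$-linear semiorthogonal decomposition of $\D^b(X_T)$, independent of the embedding $T \subset V$.
Under the hypotheses of Theorem~\ref{main} we have $\CC_i = \CA_{iT}$.
\end{theorem}

\begin{proof}
For $F,F' \in \D^b(X)$ we have the K\"unneth formula
$$
\Ext^\bullet(F'\boxtimes\CO_V(k'),F\boxtimes\CO_V(k)) \cong \Ext^\bullet(F',F)\otimes_\kk H^\bullet(V,\CO_V(k-k'))
$$
(to check it in a given degree, replace $F'$ by a perfect truncation). So the $\CB_i$ are semiorthogonal,
and $\D^b(X\times V) = \lan\CB_1,\dots,\CB_m\ran$ by parts (1) and (3) of Lemma~\ref{pn}.

Fix $0 \le i \le m$. Put $\CB' = \lan\CB_1,\dots,\CB_i\ran$, $\CB'' = \lan\CB_{i+1},\dots,\CB_m\ran$ and
$\CR_i = \Loc(\iota^*\CB'')$. Let $N$ be an ample line bundle on $S$. By $S$-linearity, $\CB''$ is preserved by
twists by the pullbacks of all powers of the ample line bundle $N\boxtimes\CO_V(1)$ on $S\times V$.
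So for $B \in \CB''$ the projection formula, \eqref{bc} and \eqref{ample} give
$\iota_*\iota^*B \cong B\otimes f^*\iota_*\CO_T \in \Loc(\CB'')$. Hence $\iota_*(\CR_i) \subset \Loc(\CB'')$.
By adjunction we also have $\iota_*(\CR_i^\perp) \subset \Loc(\CB'')^\perp$.

For $H \in \D^b(X_T)$ take the triangle $H'' \to H \to H'$ with $H'' \in \CR_i$ and $H' \in \CR_i^\perp$.
Compare its pushforward with the triangle decomposing $\iota_*H$ in $\lan\CB',\CB''\ran$.
Both have first vertex in $\Loc(\CB'')$ and third vertex in $\Loc(\CB'')^\perp$, so they are isomorphic.
Thus $\iota_*H' \in \CB'$ and $\iota_*H'' \in \CB''$, and in particular $H',H'' \in \D^b(X_T)$.
Since $\iota_*$ kills no nonzero object, we also see that $H \in \CR_i$ if and only if $\iota_*H \in \CB''$,
and that $H \in \CR_i^\perp$ if and only if $\iota_*H \in \CB'$. Therefore, for $1 \le i \le m$,
$$
\CC_i = \CR_{i-1}\cap\CR_i^\perp\cap\D^b(X_T).
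$$
As the $\CR_i$ decrease, the $\CC_i$ are semiorthogonal. To filter $H$, put $H_0 = H$ and let
$H_i \to H_{i-1} \to C_i$ be the above triangle for the object $H_{i-1}$ and the subcategory $\CR_i$.
Then $\iota_*C_i \in \lan\CB_1,\dots,\CB_i\ran\cap\lan\CB_i,\dots,\CB_m\ran = \CB_i$ and $H_m = 0$.
Thus $\D^b(X_T) = \lan\CC_1,\dots,\CC_m\ran$.

Finally, $\CO_V(1)$ is ample on $T$, so by \eqref{ample}
$$
\CR_i = \Loc\{\phi^*F\otimes f^*G \mid F \in \CA_j,\ j > i,\ G \in \D^\perf(T)\}.
$$
Hence $\CR_i$, $\CR_i^\perp$ and $\CC_i$ are $T$-linear and independent of the embedding.
Under the hypotheses of Theorem~\ref{main}, this formula, Lemma~\ref{incl} and Proposition~\ref{qc} give
$\CR_i = \lan\HCA_{i+1,T},\dots,\HCA_{mT}\ran$. Then $\CR_{i-1}\cap\CR_i^\perp = \HCA_{iT}$, and so $\CC_i = \CA_{iT}$.
\end{proof}

\begin{thebibliography}{BLMNPS}

\bibitem[AP]{AP}
D.~Abramovich, A.~Polishchuk,
\emph{Sheaves of $t$-structures and valuative criteria for stable complexes},
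J. Reine Angew. Math. \textbf{590} (2006), 89--130.

\bibitem[AJS]{AJS}
L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez, M.~J.~Souto Salorio,
\emph{Localization in categories of complexes and unbounded resolutions},
Canad. J. Math. \textbf{52} (2000), 225--247.

\bibitem[BLMNPS]{BLMNPS}
A.~Bayer, M.~Lahoz, E.~Macr\`{\i}, H.~Nuer, A.~Perry, P.~Stellari,
\emph{Stability conditions in families},
Publ. Math. IH\'ES \textbf{133} (2021), 157--325.

\bibitem[Be]{Be}
A.~Beilinson,
\emph{Coherent sheaves on $\PP^n$ and problems of linear algebra},
Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BOR]{BOR}
P.~Belmans, S.~Okawa, A.~T.~Ricolfi,
\emph{Moduli spaces of semiorthogonal decompositions in families},
arXiv:2002.03303.

\bibitem[BN]{BN}
M.~B\"okstedt, A.~Neeman,
\emph{Homotopy limits in triangulated categories},
Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[BK]{BK}
A.~Bondal, M.~Kapranov,
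\emph{Representable functors, Serre functors, and mutations},
Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[H]{H}
R.~Hartshorne,
\emph{Algebraic geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[K]{K}
A.~Kuznetsov,
\emph{Base change for semiorthogonal decompositions},
Compositio Math. \textbf{147} (2011), 852--876; arXiv:0711.1734 (we follow the arXiv numbering).

\bibitem[L]{L}
J.~Lipman,
\emph{Notes on derived functors and Grothendieck duality},
in: Lecture Notes in Mathematics 1960, Springer, 2009, 1--259.

\bibitem[MR]{MR}
K.~Manali Rahul,
\emph{Admissible subcategories and metric techniques},
arXiv:2504.11772.

\bibitem[N]{N}
A.~Neeman,
\emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability},
J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem[O]{O}
D.~Orlov,
\emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models},
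Sb. Math. \textbf{197} (2006), 1827--1840.

\bibitem[Pe]{Pe}
A.~Perry,
\emph{Noncommutative homological projective duality},
Adv. Math. \textbf{350} (2019), 877--972.

\bibitem[Po]{Po}
A.~Polishchuk,
\emph{Constant families of $t$-structures on derived categories of coherent sheaves},
Mosc. Math. J. \textbf{7} (2007), 109--134.

\end{thebibliography}

\end{document}
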